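\documentclass[prd,reprint,showkeys]{revtex4-1}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Linearly stable 2+1-dimensional wormholes from a doublet of scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $2+1$-dimensional Einstein gravity with a phantom scalar doublet whose field space may be curved. The perturbations of its static wormholes with vanishing red-shift function reduce to one gauge-invariant wave equation. No mode grows, whatever the shape and topology of the wormhole, if the curvature of the field space is at least $4$ (for $16\pi G=1$). This bound is sharp. A single such theory has linearly stable wormholes of every genus with any number of asymptotically Minkowskian ends. The known wormhole with a flat field space has infinitely many growing modes.
\end{abstract}

\keywords{$2+1$ dimensions; Wormhole; Linear stability; Doublet scalar field}
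\maketitle

\section{Introduction}

A multiplet of scalar fields has one feature that a single field lacks: the space in which it takes values can be curved. The $O(3)$ $\sigma$-model, with its holomorphic solitons in the plane \cite{BP}, is the best known example. These solitons remain exact solutions when coupled to $2+1$-dimensional gravity \cite{C76,CG}. If the kinetic term has the phantom sign, scalar fields can also supply the exotic matter that a traversable wormhole requires \cite{MT}.

Mazharimousavi and Halilsoy \cite{MH} obtained such a wormhole, in terms of the Lambert function, from a phantom doublet with a flat field space. They described one side of its throat and did not consider perturbations. Wormholes of the $O(3)$ model with two conical ends had been constructed by Cl\'{e}ment \cite{C84,C95}. To our knowledge the stability of neither family has been determined. Wave maps on a $2+1$-dimensional wormhole were studied in \cite{BJM}, but with the metric held fixed. In $3+1$ dimensions the Ellis--Bronnikov wormhole and its close relatives are unstable \cite{GGS,CPS}. Radially stable examples with a kinetic term that changes sign were reported recently \cite{TG}, with the non-radial modes left open.

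Our aim is, firstly, to obtain wormholes from a doublet that are flat at every end and linearly stable with no symmetry imposed on the perturbations. We show that they exist in every genus when the field space is a small enough sphere, and we find the exact threshold. The simplest examples are
\begin{equation}
ds^{2}=-dt^{2}+\frac{dr^{2}}{1-(b_{0}/r)^{2N}}+r^{2}d\theta ^{2},\quad N=3,4,\ldots
\label{simple}
\end{equation}
Secondly, we show that the flat field space of \cite{MH} has to be given up for this purpose. It admits no static wormhole with all ends flat, and the solution of \cite{MH} has infinitely many growing modes. The local form of the static solutions is that of \cite{C76,CG,C95}. What is new is the decoupled perturbation equation and the stability results drawn from it. Stability here allows for a neutral drift along the family of static solutions, which is always present because their overall size is free.

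Section II contains the action and the field equations, and Section III the static solutions. Their stability is analyzed in Section IV. We conclude in Section V.

\section{Action and field equations}

We write the doublet as $\psi =(\phi ^{1}+i\phi ^{2})/2$ and take the action ($16\pi G=1$)
\begin{equation}
S=\int d^{3}x\sqrt{-g}\left( R+2F(\psi ,\bar{\psi})\,\nabla _{\mu }\psi \nabla ^{\mu }\bar{\psi}\right)
\end{equation}
with $F>0$. Thus $\psi $ is a complex coordinate on a field space with metric $F|d\psi |^{2}$ and Gaussian curvature
\begin{equation}
\mathcal{K}=-\frac{2}{F}\,\partial _{\psi }\partial _{\bar{\psi}}\ln F.
\label{Kcal}
\end{equation}
The choice $F=1$ is the phantom theory of \cite{MH}. The choice
\begin{equation}
F=\frac{2c}{(1+|\psi |^{2})^{2}},\qquad \mathcal{K}=\frac{2}{c}
\label{sphere}
\end{equation}
is a round sphere of area $2\pi c$. The constant $c$ is the coupling denoted by $\kappa \nu ^{2}$ in \cite{C95}. The field equations are
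\begin{equation}
R_{\mu \nu }=-F\left( \partial _{\mu }\psi \,\partial _{\nu }\bar{\psi}+\partial _{\nu }\psi \,\partial _{\mu }\bar{\psi}\right)
\label{E}
\end{equation}
and
\begin{equation}
\Box \psi +\frac{F_{\psi }}{F}\nabla _{\mu }\psi \nabla ^{\mu }\psi =0.
\label{W}
\end{equation}

In a static solution $\psi $ is independent of $t$ and
\begin{equation}
ds^{2}=-e^{2\Phi }dt^{2}+e^{2\sigma }dz\,d\bar{z},
\end{equation}
where $z$ is a local complex coordinate on a connected orientable surface $\Sigma $. We call an end of $\Sigma $ \emph{asymptotically flat} if it is a punctured disc around $z=0$ in which $\Phi $, $\psi $ and $\sigma +(1+\alpha )\ln |z|$ have limits, for some $\alpha >0$. Such an end approaches a cone of angle $2\pi \alpha $. It is Minkowskian if $\alpha =1$.

The $tt$ equation states that $e^{\Phi }$ is harmonic. If $\Sigma $ is a compact surface with finitely many asymptotically flat ends attached, $e^{\Phi }$ extends across the punctures and must be constant. From now on we set $\Phi =0$.

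The $zz$ equation then gives $\psi _{z}\overline{\psi _{\bar{z}}}=0$. By (\ref{W}) each factor obeys a linear equation of Cauchy--Riemann type, so it vanishes either identically or at isolated points. With a suitable orientation $\psi $ is therefore holomorphic, and (\ref{W}) is satisfied. The remaining equation is
\begin{equation}
2\sigma _{z\bar{z}}=F|\psi ^{\prime }|^{2},\qquad \psi ^{\prime }=\partial _{z}\psi .
\label{L}
\end{equation}
The Gaussian curvature of $\Sigma $, which equals the energy density $G_{tt}$, is
\begin{equation}
K=-2e^{-2\sigma }F|\psi ^{\prime }|^{2}.
\label{K}
\end{equation}
We assume that $\psi $ is not constant. When $\Sigma $ is complete the spacetime is geodesically complete, globally hyperbolic and free of horizons.

\section{Exact solutions}

Suppose that $\Sigma $ is a compact Riemann surface $\hat{\Sigma}$ of genus $\gamma $ with $k$ punctures $p_{j}$, all of them asymptotically flat. Then $\psi $ extends holomorphically to $\hat{\Sigma}$. Its image is both open and compact, so the field space is compact. Let $\mathcal{S}$ be the area of the field space and $n$ the degree of $\psi $.

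Choose a smooth conformal metric $e^{2\hat{\sigma}}|dz|^{2}$ on $\hat{\Sigma}$, with curvature $\hat{K}$ and Laplacian $\hat{\Delta}$. Equation (\ref{L}) and the conditions at the ends become
\begin{equation}
\hat{\Delta}(\sigma -\hat{\sigma})=\hat{K}+2e^{-2\hat{\sigma}}F|\psi ^{\prime }|^{2}-2\pi \sum_{j}(1+\alpha _{j})\delta _{p_{j}}.
\end{equation}
This Poisson equation is solvable if and only if its right side integrates to zero, that is
\begin{equation}
\sum_{j=1}^{k}(1+\alpha _{j})=2-2\gamma +\frac{n\mathcal{S}}{\pi }.
\label{sum}
\end{equation}
The solution is unique up to a constant, which sets the overall size. Near $p_{j}$ the function $\sigma +(1+\alpha _{j})\ln |z|$ is smooth and $K=O(|z|^{2+2\alpha _{j}})$. In particular $\Sigma $ is complete and $K\rightarrow 0$ at its ends.

For circular solutions we use $z=x+i\theta $ and $\psi =e^{nz}$, with $F=F(|\psi |)$. The circumferential radius is $r=e^{\sigma (x)}$. The shape function $b(r)$ follows from
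\begin{equation}
1-\frac{b}{r}=\sigma ^{\prime 2},\qquad \sigma ^{\prime \prime }=2F|\psi ^{\prime }|^{2},
\label{circ}
\end{equation}
where a prime on a function of $x$ means $d/dx$.

\subsection{$F=1$}

This field space is not compact. Hence the theory has no static wormhole whose ends are all asymptotically flat.

To see how this affects the solution of \cite{MH}, take $n=1$. Equation (\ref{circ}) gives
\begin{equation}
r=\ell \exp \left( \tfrac{1}{2}e^{2x}-\alpha x\right) ,\quad 1-\frac{b}{r}=(e^{2x}-\alpha )^{2}.
\label{MHsol}
\end{equation}
This is that wormhole, with $e^{2x}=\eta ^{2}f^{2}/4$ and $\alpha =-1/\xi >0$ in the notation used there. Its throat lies at $e^{2x}=\alpha $. The principal branch of the Lambert function inverts $r(x)$ on the side $e^{2x}<\alpha $, which is asymptotically flat. The other side is described by the second real branch. It is complete and $K\rightarrow 0$ along it, but $1-b/r$ and the total negative energy diverge.

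\subsection{Wormhole solutions for a spherical field space}

With (\ref{sphere}) one has $\sigma ^{\prime \prime }=cn^{2}/\cosh ^{2}nx$. The symmetric solution is
\begin{equation}
r=b_{0}\cosh ^{c}nx,\quad 1-\frac{b}{r}=c^{2}n^{2}\left[ 1-\left( \frac{b_{0}}{r}\right) ^{2/c}\right] .
\label{Cl}
\end{equation}
It is the $n$-fold cover of Cl\'{e}ment's wormhole \cite{C95}, and both ends have $\alpha =cn$. For $c=1/N$ and $n=N$ it reduces to (\ref{simple}).

We now fix $c=1/N$ with an integer $N\geq 2$ and ask for $\alpha _{j}=1$ at every end. The rule (\ref{sum}) becomes
\begin{equation}
n=N(k+\gamma -1).
\label{deg}
\end{equation}
For $k\geq 1$ and $(k,\gamma )\neq (1,0)$ this number is positive and at least $2\gamma $. By the Riemann--Roch theorem \cite{FK}, every compact Riemann surface of genus $\gamma $ then carries a meromorphic function with a single pole of order exactly $n$. Consequently this one theory has smooth static wormholes with all ends Minkowskian for each such pair $(k,\gamma )$. The conformal structure and the positions of the ends are arbitrary.

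For instance, when $N=3$ we may take $\psi =\wp ^{\prime }(z)$ on any torus, $\wp $ being the Weierstrass function. The resulting line element
\begin{equation}
ds^{2}=-dt^{2}+\ell ^{2}\left( 1+|\wp ^{\prime }(z)|^{2}\right) ^{2/3}dz\,d\bar{z}
\label{torus}
\end{equation}
describes a handle attached to a single asymptotically Minkowskian universe.

\section{Linear stability}

In this section $\Sigma $ is complete, $K$ is bounded and $F$ is arbitrary. Any linear perturbation can be brought to the synchronous gauge by integrating ordinary differential equations in $t$. We therefore replace $\psi $ by $\psi +\varphi $ and write
\begin{equation}
ds^{2}=-dt^{2}+e^{2\sigma }\left[ (1+\tau )dz\,d\bar{z}+\mu \,d\bar{z}^{2}+\bar{\mu}\,dz^{2}\right] .
\end{equation}
The real function $\tau $ and the complex quantities $\mu $ and $\varphi $ depend on all three coordinates. We define
\begin{equation}
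\chi =\partial _{\bar{z}}\varphi -\mu \psi ^{\prime },
\label{chi}
\end{equation}
which measures the failure of the perturbed field to be holomorphic in the perturbed metric. One finds
\begin{equation}
\delta \left( \nabla _{\mu }\psi \nabla ^{\mu }\psi \right) =4e^{-2\sigma }\psi ^{\prime }\chi .
\end{equation}
The scalar on the left vanishes in the background, so $\chi $ is gauge invariant \cite{SW}.

Let $h_{ij}$ be the perturbation of the spatial metric and $h=2\tau $ its trace. To first order
\begin{gather}
\delta R_{tt}=-\tfrac{1}{2}\ddot{h},\qquad \delta R_{ti}=\tfrac{1}{2}(\nabla ^{j}\dot{h}_{ij}-\partial _{i}\dot{h}),  \notag \\
\delta R_{ij}=\tfrac{1}{2}\ddot{h}_{ij}+Kh_{ij}+g_{ij}\,\delta K, \\
2\delta K=\nabla ^{i}\nabla ^{j}h_{ij}-\nabla ^{2}h-Kh.  \notag
\end{gather}
The $tt$ component of (\ref{E}) gives $\ddot{\tau}=0$. The $\bar{z}\bar{z}$ component reads
\begin{equation}
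e^{2\sigma }\left( \tfrac{1}{2}\ddot{\mu}+K\mu \right) =-2F\,\overline{\psi ^{\prime }}\,\partial _{\bar{z}}\varphi .
\end{equation}
In (\ref{W}) we have $\delta (\Box \psi )=-\ddot{\varphi}+4e^{-2\sigma }\partial _{z}\chi $. Using (\ref{K}) we arrive at the evolution equations
\begin{equation}
\ddot{\varphi}=\frac{4e^{-2\sigma }}{F}\partial _{z}(F\chi ),\qquad \ddot{\mu}=-4e^{-2\sigma }F\,\overline{\psi ^{\prime }}\chi .
\label{evol}
\end{equation}
The $t\bar{z}$ and $z\bar{z}$ components are the constraints
\begin{equation}
2\dot{C}=\partial _{\bar{z}}\dot{\tau},\qquad 2\,\mathrm{Re}\,\partial _{z}C=\partial _{z}\partial _{\bar{z}}\tau ,
\label{con}
\end{equation}
in which
\begin{equation}
C=e^{-2\sigma }\partial _{z}(e^{2\sigma }\mu )+F\,\overline{\psi ^{\prime }}\varphi .
\end{equation}
Differentiating (\ref{chi}) twice in time and inserting (\ref{evol}) yields the master equation
\begin{equation}
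\ddot{\chi}+L\chi =0,\quad L\chi =-4\partial _{\bar{z}}\left[ \frac{e^{-2\sigma }}{F}\partial _{z}(F\chi )\right] +2K\chi .
\label{master}
\end{equation}

Conversely, let $u$ be any solution of $\ddot{u}+Lu=0$ and put
\begin{equation}
\tau =0,\quad \varphi =\frac{4e^{-2\sigma }}{F}\partial _{z}(Fu),\quad \mu =-4e^{-2\sigma }F\,\overline{\psi ^{\prime }}u.
\label{rec}
\end{equation}
Then $\chi =-Lu=\ddot{u}$, so that (\ref{evol}) holds. Also $C=0$, because $\overline{\psi ^{\prime }}$ is antiholomorphic. Thus (\ref{rec}) solves all the linearized equations.

Geometrically $\chi $ is a $(0,1)$-form with values in the pulled-back tangent bundle of the field space. With $d^{2}z=d(\mathrm{Re}\,z)\,d(\mathrm{Im}\,z)$, its inner product is $\langle u,v\rangle =\int F\bar{u}v\,d^{2}z$. For $u$ of compact support
\begin{equation}
\langle u,Lu\rangle =4\left( \mathcal{A}[u]-\mathcal{B}[u]\right) ,
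\end{equation}
where
\begin{align}
\mathcal{A}[u]& =\int e^{-2\sigma }F^{-1}|\partial _{z}(Fu)|^{2}\,d^{2}z,  \notag \\
\mathcal{B}[u]& =\int e^{-2\sigma }F^{2}|\psi ^{\prime }|^{2}|u|^{2}\,d^{2}z.
\end{align}
For the pair $Y=(\varphi ,\mu )$ we use the norm
\begin{equation}
\Vert Y\Vert ^{2}=\int \left( F|\varphi |^{2}+|\mu |^{2}\right) e^{2\sigma }d^{2}z.
\end{equation}
The perturbation (\ref{rec}) has $\Vert Y\Vert ^{2}=16(\mathcal{A}+\mathcal{B})[u]$.

The first term of $L$ is the non-negative Laplacian $2\bar{\partial}\bar{\partial}^{\ast }$. On a complete surface it is essentially self-adjoint on compactly supported sections \cite{Ch}, and so is $L$ since $K$ is bounded.

By a \emph{growing mode} we mean a perturbation proportional to $e^{\lambda t}$, with $\mathrm{Re}\,\lambda >0$ and $\Vert \chi \Vert <\infty $, that is not pure gauge. The gauge vector that makes it synchronous can be taken proportional to $e^{\lambda t}$, and then $\tau =0$. If $\chi =0$, Eq. (\ref{evol}) forces $Y=0$. Growing modes therefore correspond exactly, through (\ref{rec}), to the negative eigenvalues $-\lambda ^{2}$ of $L$.

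If $K\rightarrow 0$ at the ends, the term $2K$ is a relatively compact perturbation and the negative spectrum is discrete. By the min-max principle the number of growing modes is then the largest dimension of a space of compactly supported $u$ on which $\mathcal{A}<\mathcal{B}$.

\subsection{Stable wormholes for $\mathcal{K}\geq 4$}

Put $u=e^{2\sigma }\omega $ and $W=e^{2\sigma }F$. Then
\begin{align}
\mathcal{A}& =\int W|\omega _{z}+(\ln W)_{z}\,\omega |^{2}d^{2}z,  \notag \\
\mathcal{B}& =\int WF|\psi ^{\prime }|^{2}|\omega |^{2}d^{2}z.
\end{align}
Two integrations by parts give the Bochner--Kodaira identity \cite{Ho}
\begin{equation}
\mathcal{A}=\int W\left( |\omega _{\bar{z}}|^{2}-(\ln W)_{z\bar{z}}|\omega |^{2}\right) d^{2}z.
\end{equation}
From (\ref{Kcal}) and (\ref{L}) we have $(\ln W)_{z\bar{z}}=(1-\mathcal{K}/2)F|\psi ^{\prime }|^{2}$. Hence
\begin{equation}
\mathcal{A}-\mathcal{B}=\int W\left[ |\omega _{\bar{z}}|^{2}+\frac{\mathcal{K}-4}{2}F|\psi ^{\prime }|^{2}|\omega |^{2}\right] d^{2}z.
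\label{key}
\end{equation}
This shows that $L\geq 0$ whenever $\mathcal{K}\geq 4$ on the image of $\psi $. \emph{Such a wormhole has no growing mode, whatever its shape and topology.}

When $\mathcal{K}\geq \mathcal{K}_{0}>4$ we can also control the whole time evolution. Equation (\ref{key}) gives $\mathcal{A}\geq (\mathcal{K}_{0}/2-1)\mathcal{B}$, and therefore
\begin{equation}
\mathcal{A}+\mathcal{B}\leq \beta (\mathcal{A}-\mathcal{B}),\qquad \beta =\frac{\mathcal{K}_{0}}{\mathcal{K}_{0}-4}.
\label{coer}
\end{equation}
Let a subscript $0$ on $\chi $, $Y$ and their time derivatives denote the value at $t=0$. Suppose first that $\chi _{0}$ and $\dot{Y}_{0}$ are smooth with compact support. The function $\Theta =\int_{0}^{t}\chi \,dt^{\prime }$ obeys $\ddot{\Theta}+L\Theta =\dot{\chi}_{0}$. Its energy identity is
\begin{equation}
\Vert \chi \Vert ^{2}+4(\mathcal{A}-\mathcal{B})[\Theta ]=\Vert \chi _{0}\Vert ^{2}+2\,\mathrm{Re}\langle \dot{\chi}_{0},\Theta \rangle .
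\label{energy}
\end{equation}
Set $s^{2}=(\mathcal{A}+\mathcal{B})[\Theta ]$. Integrating (\ref{evol}) once gives $\Vert \dot{Y}-\dot{Y}_{0}\Vert =4s$. Since $\dot{\chi}_{0}=\partial _{\bar{z}}\dot{\varphi}_{0}-\dot{\mu}_{0}\psi ^{\prime }$, an integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}
2|\langle \dot{\chi}_{0},\Theta \rangle |\leq 2s\Vert \dot{Y}_{0}\Vert \leq \frac{2s^{2}}{\beta }+\frac{\beta }{2}\Vert \dot{Y}_{0}\Vert ^{2}.
\end{equation}
Combining this with (\ref{coer}) and (\ref{energy}), we obtain for all $t$
\begin{equation}
\Vert \chi \Vert ^{2}+\frac{1}{8\beta }\Vert \dot{Y}-\dot{Y}_{0}\Vert ^{2}\leq \Vert \chi _{0}\Vert ^{2}+\frac{\beta }{2}\Vert \dot{Y}_{0}\Vert ^{2}.
\label{bound}
\end{equation}

The derivation did not use the constraints, so general smooth data may be approximated by multiplying $\chi _{0}$ and $\dot{Y}_{0}$ by a cut-off. Equation (\ref{master}) propagates at unit speed. At a given time and on a given compact set, $\chi $ and $\dot{Y}$ are therefore unaffected once the cut-off is far enough away. By Fatou's lemma, \emph{(\ref{bound}) holds for every smooth perturbation for which its right side is finite}.

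The gauge-invariant field $\chi $ and the velocity $\dot{Y}$ thus stay bounded for all time, while $\dot{\tau}$ is constant. If $\Vert Y_{0}\Vert $ is also finite, $Y/t$ is bounded as $t\rightarrow \infty $. Each of its weak limits has $\chi =0$ and satisfies the second constraint in (\ref{con}) with $\tau $ replaced by $\dot{\tau}$. These two conditions are the linearizations of holomorphy and of (\ref{L}). Any growth linear in $t$ is hence a drift along a linearized static solution. An example is the uniform change of size $\tau \propto t$, $Y=0$.

For the sphere (\ref{sphere}) the condition $\mathcal{K}\geq 4$ means $c\leq 1/2$, and for $c<1/2$ one has $\beta =1/(1-2c)$. \emph{For each $N\geq 3$, all the asymptotically Minkowskian wormholes (\ref{deg}), among them (\ref{simple}) and (\ref{torus}), are linearly stable in the sense of (\ref{bound}).} For $N=2$ they still have no growing mode.

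\subsection{Circular wormholes and $c>1/2$}

For a circular solution with $K\rightarrow 0$ at both ends the growing modes can be counted exactly. We separate the multipoles by
\begin{equation}
F\,\overline{\psi ^{\prime }}u=w(x)e^{m\bar{z}},\qquad m\in \mathbb{Z},
\end{equation}
so that $\mu \propto e^{-im\theta }$. With $V=2\sigma -2mx$, Eq. (\ref{circ}) gives $V^{\prime \prime }>0$ and
\begin{equation}
\mathcal{A}-\mathcal{B}=2\pi \int e^{-V}\left( \frac{|w^{\prime }|^{2}}{V^{\prime \prime }}-|w|^{2}\right) dx.
\label{BL}
\end{equation}
This is the quadratic form of the Brascamp--Lieb inequality \cite{BL}. Its Euler--Lagrange equation
\begin{equation}
\left( \frac{e^{-V}w^{\prime }}{V^{\prime \prime }}\right) ^{\prime }+e^{-V}w=0
\end{equation}
has the solutions $V^{\prime }$ and $V^{\prime }(H-H_{0})$. Here $H_{0}$ is a constant and
\begin{equation}
H=\int_{0}^{x}e^{V}dx-\frac{e^{V}}{V^{\prime }},\qquad H^{\prime }=\frac{e^{V}V^{\prime \prime }}{V^{\prime 2}}>0.
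\label{H}
\end{equation}
By Sturm's oscillation theorem, the number of negative directions of (\ref{BL}) is one less than the largest number of zeros of a nontrivial real solution.

If $V^{\prime }$ has no zero, $H$ is monotonic and there is no negative direction. Otherwise $V^{\prime }$ has exactly one zero. To its left $H$ increases from $H(-\infty )$ to $+\infty $, and to its right from $-\infty $ to $H(+\infty )$. No solution then has three zeros, and one has two precisely when these ranges overlap. \emph{Each multipole therefore carries at most one (complex) growing mode, and it carries one if and only if}
\begin{equation}
\sigma ^{\prime }-m\ \text{ changes sign\quad and\quad }H(+\infty )>H(-\infty ).
\label{crit}
\end{equation}

We apply this to (\ref{Cl}) with $m=0$. The first condition holds. Moreover $H$ is odd, and a reduction of the integral in (\ref{H}) gives
\begin{equation}
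\frac{2cn}{b_{0}^{2}}H=(2c-1)\int_{0}^{nx}\cosh ^{2c-2}y\,dy-\frac{\cosh ^{2c-1}nx}{\sinh nx}.
\end{equation}
For $1/2<c<1$ the last term tends to zero, so $H(+\infty )>0$. For $c\geq 1$ the derivative $H^{\prime }\propto \cosh ^{2c}nx/\sinh ^{2}nx$ is not integrable at infinity, so $H(+\infty )=+\infty $. In both cases there is a growing mode.

Together with (\ref{key}), this shows that \emph{the wormholes (\ref{Cl}) are free of growing modes if and only if $c\leq 1/2$}. The number $4$ in the condition on $\mathcal{K}$ cannot be lowered.

\subsection{$F=1$}

For the solution (\ref{MHsol}) one has $V=e^{2x}-2(\alpha +m)x$ up to a constant, and $H(+\infty )=+\infty $. The function $\sigma ^{\prime }-m=e^{2x}-\alpha -m$ changes sign exactly when $m>-\alpha $. By (\ref{crit}), \emph{the wormhole of \cite{MH} has exactly one growing mode for each integer $m>-1/|\xi |$, and no others}.

This instability does not depend on the circular shape. Let $\Sigma $ be any complete solution of (\ref{L}) with $F=1$, of finite topology and with $K\rightarrow 0$ at its ends. Each end is conformally an annulus or a punctured disc.

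Suppose that one end is an annulus. Then $\Sigma $ embeds in a compact Riemann surface and omits an open set. The conjugates of the meromorphic one-forms with poles in that set form an infinite-dimensional space of $u$ with $\partial _{z}u=0$ and $\Vert u\Vert <\infty $. By completeness there are cut-offs $\zeta \rightarrow 1$ whose gradients tend uniformly to zero. For them $\mathcal{A}[\zeta u]\rightarrow 0$, whereas $\mathcal{B}[\zeta u]\rightarrow \mathcal{B}[u]>0$. The convergence is uniform on the unit sphere of any finite-dimensional subspace, so there are infinitely many negative directions.

Suppose next that all ends are punctures. Since $\psi $ is not constant, it has a non-removable singularity at one of them, say $z=0$. There $|z\psi ^{\prime }|$ is unbounded, for otherwise $\psi ^{\prime }$ would have at most a simple pole, with zero residue. Choose $z_{j}\rightarrow 0$ with $|z_{j}\psi ^{\prime }(z_{j})|\rightarrow \infty $ such that the discs $|z-z_{j}|<|z_{j}|/2$ are disjoint. By Bloch's theorem \cite{Co}, $\psi $ maps a subdomain of the $j$th disc biholomorphically onto a disc of radius $\varrho _{j}\geq |z_{j}\psi ^{\prime }(z_{j})|/144$.

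On that subdomain we take $\psi $, shifted to the centre of its image, as the new coordinate $z$. Equation (\ref{L}) gives $e^{2\sigma }=e^{|z|^{2}}|q|^{2}$ with $q$ holomorphic and nowhere zero. For $u=\bar{q}\,\zeta (|z|)$ we get
\begin{equation}
\mathcal{A}-\mathcal{B}=\int e^{-|z|^{2}}\left( |\partial _{z}\zeta |^{2}-\zeta ^{2}\right) d^{2}z.
\end{equation}
Let $\zeta $ fall from $1$ to $0$ within $\varrho _{j}-1<|z|<\varrho _{j}$, with bounded slope. The integral then tends to $-\pi $ as $j\rightarrow \infty $. These test functions have disjoint supports, so again there are infinitely many negative directions. \emph{Every such solution with a flat field space has infinitely many growing modes.}

\section{Conclusion}

The linear stability of static wormholes made from a phantom doublet in $2+1$ dimensions is governed by the single equation (\ref{master}), and the outcome depends on the curvature of the field space. With the flat field space of \cite{MH} no static wormhole is flat at all its ends, and those with $\Phi =0$ and decaying curvature on a complete surface of finite topology have infinitely many growing modes. With $\mathcal{K}\geq 4$ there are no growing modes, and this threshold is sharp. The sphere with $c=1/3$ already gives smooth, traversable, linearly stable wormholes of every genus with any number of Minkowskian ends.

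The matter remains exotic, and our results are linear. The neutral drift along the static family cannot be removed, since the size of the wormhole is a free parameter. For $\sigma $-model solitons in flat space such a drift can end in collapse \cite{LPZ}. Whether this happens to these wormholes at the nonlinear level, and whether a further interaction could fix their size without spoiling (\ref{key}), are left open.

\end{document}
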